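\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\LTL}{\ensuremath{\mathsf{LTL}}}
\newcommand{\LTLf}{\ensuremath{\mathsf{LTL_f}}}
\newcommand{\LTLfF}{\ensuremath{\mathsf{LTL_f}[\mathcal F]}}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\Un}{\mathbin{\mathsf U}}
\newcommand{\Rel}{\mathbin{\mathsf R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bX}{\mathbf X}
\newcommand{\fd}[1]{\mathsf{#1}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\aud}{\mathsf{aud}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\fst}[1]{\langle #1\rangle_c}
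\newcommand{\lst}[1]{\langle\!\langle #1\rangle\!\rangle_c}

\title{Finite LTL Synthesis with Arbitrary Environment Assumptions:\\ Co-Safe Assumptions Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the synthesis of strategies for finite-trace (\LTLf) objectives under environment assumptions written in linear temporal logic (\LTL). Camacho, Bienvenu, and McIlraith solved this problem with finite-word automata when the assumption is a conjunction of a safe and a co-safe formula. We show that this restriction can be removed at linear cost. Every specification translates into one of linear size with a co-safe assumption, and winning strategies are recovered by discarding two auxiliary variables. The translation rests on a result about ordinary \LTL\ synthesis: every specification can be replaced by a safe formula of linear size and nesting depth two, with one extra output and the same winning strategies up to a doubly exponential memory bound. The size, the depth, and the extra output are all shown to be needed. We further obtain a linear-size reduction to plain \LTLf\ synthesis, and we compute strongly optimal strategies for quality measures under arbitrary assumptions.
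\end{abstract}

\section{Introduction}

Reactive synthesis goes back to Church (1957), who asked whether a circuit can be derived from a logical description of its behavior. Pnueli and Rosner (1989) took up the question for \LTL, and De Giacomo and Vardi (2015) for its finite-trace variant \LTLf, which describes tasks that terminate. Both problems are 2EXP-complete. The attraction of \LTLf\ is that it needs only deterministic finite automata (DFAs) and the simplest games on them.

A terminating task can usually be completed only if the environment meets some assumption. Camacho, Bienvenu, and McIlraith (2018), henceforth CBM, observed that such assumptions must be read over infinite traces, and called the resulting problem \emph{constrained \LTLf\ synthesis}. Their main theorems solve it, and optimize quality measures, by games built from DFAs, provided the assumption is a conjunction of a safe and a co-safe formula. They also asked whether the problem reduces to plain \LTLf\ synthesis, and gave a direct reduction for safe assumptions.

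Later work has covered more assumptions by using richer games: nested fixpoints for fairness and GR(1), and parity games for full \LTL. Most recently, Weinhuber et al.\ (2026) translated all of \LTL\ into combinations of finite-trace formulae. Their translation passes through an exponentially large normal form and leads to Emerson--Lei games.

In this paper we show that full \LTL\ assumptions require neither richer games nor an exponential translation. After recalling the setting in Sections~\ref{sec:prelim} and~\ref{sec:synth}, we construct in Section~\ref{sec:cert} a safe formula of linear size that makes the agent prove, during the play, that it satisfies a given \LTL\ specification (Theorem~\ref{thm:safe}). Section~\ref{sec:constrained} contains our main result: every assumption can be replaced by a co-safe one of linear size (Theorem~\ref{thm:main}). The algorithm of CBM therefore solves every constrained specification, with its complexity unchanged. The same section gives a reduction to plain \LTLf\ synthesis for all assumptions (Theorem~\ref{thm:plain}). Section~\ref{sec:lower} proves matching lower bounds, and Section~\ref{sec:quality} treats quality measures. Section~\ref{sec:discussion} compares these results with earlier work. The longer proofs appear in the appendix.

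\section{Preliminaries}\label{sec:prelim}

\subsection{Linear Temporal Logic}

Formulae over a set $\cP$ of variables are built with the Boolean connectives, $\nxt$ (next), $\Un$ (until), and $\Rel$ (release). As usual, $\Diamond\theta=\top\Un\theta$ and $\Box\theta=\bot\Rel\theta$. \LTL\ reads formulae over infinite traces, and \LTLf\ over nonempty finite traces, where $\nxt\theta$ is false at the last position. We number positions from $0$.

The \emph{size} $|\theta|$ is the number of distinct subformulae of $\theta$. The \emph{depth} is the maximal nesting of $\Un$ and $\Rel$. A formula in negation normal form is \emph{safe} if it has no $\Un$, and \emph{co-safe} if it has no $\Rel$. We identify the negation of a safe formula with its co-safe normal form.

An infinite trace satisfies a co-safe formula iff one of its prefixes satisfies it as an \LTLf\ formula, and in that case so do all longer prefixes (Kupferman and Vardi 2001; Cimatti et al.\ 2023).

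\subsection{Finite State Automata}

An \LTLf\ formula $\theta$ has a nondeterministic automaton (NFA) with $2^{O(|\theta|)}$ states, and hence a DFA with $2^{2^{O(|\theta|)}}$ states (De Giacomo and Vardi 2015). A safe formula $\theta$ has a nondeterministic B\"uchi automaton (NBA) with $2^{O(|\theta|)}$ states, all of them accepting (Kupferman and Vardi 2001).

We use two further facts in proofs, but not in algorithms. An NBA with $N$ states has an equivalent deterministic parity automaton with at most $2N^NN!$ states (Piterman 2007). In a parity game, each player has a memoryless strategy that wins from all of that player's winning positions (Emerson and Jutla 1991).

A \emph{symbolic NBA} $\cA$ has state set $\{0,1\}^m$ with $m\ge1$, and initial state $0^m$. Its transitions and accepting states are given by propositional formulae $T(q,\cP,q')$ and $F(q)$. We put $|\cA|=m+|T|+|F|$. The following is the usual tableau (Clarke, Grumberg, and Hamaguchi 1997), which we recall in the appendix.

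\begin{lemma}\label{lem:tableau}
Every \LTL\ formula $\chi$ has a symbolic NBA of size $O(|\chi|)$, computable in polynomial time.
\end{lemma}

\section{\LTL\ and \LTLf\ Synthesis}\label{sec:synth}

\subsection{Specifications and Strategies}

We follow the definitions of CBM. The variables are divided into \emph{inputs} $\cX$ and \emph{outputs} $\cY$, and we assume that each occurs in the specification or is counted in its size. A \emph{strategy} $\sigma:(2^{\cX})^+\to2^{\cY}$ and an input sequence $\bX=X_0X_1\ldots$ induce the trace $\pi[\sigma,\bX]$ whose $i$-th letter is $X_i\cup\sigma(X_0\ldots X_i)$. The strategy \emph{wins} the \LTL\ specification $\langle\cX,\cY,\psi\rangle$ if all its induced traces satisfy $\psi$. It \emph{has $K$ states} if it is implemented by a Mealy transducer with at most $K$ states.

A \emph{constrained specification} $\langle\cX,\cY,\alpha,\varphi\rangle$ has an \LTL\ \emph{assumption} $\alpha$ and an \LTLf\ \emph{objective} $\varphi$. Strategies now have a further output $\fin$, which may be used at most once on each trace and does not occur in the formulae. An \emph{$\alpha$-strategy} is one whose $\fin$-free infinite traces all violate $\alpha$. It is \emph{winning} if, whenever it outputs $\fin$, the trace up to and including that position satisfies $\varphi$. \emph{Plain} \LTLf\ synthesis is the case $\alpha=\top$. A specification is \emph{realizable} if it has a winning strategy.

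Our translations add variables. The \emph{restriction} of a strategy to the original variables is obtained by holding the added inputs false and deleting the added outputs.

We need two standard bounds, stated so as to cover all the problems below. Let $\cA$ be a symbolic NBA with $m$ state bits, $\cD$ a DFA with $|\cD|$ states, and $h$ a finite, possibly empty, trace. A strategy \emph{wins $(\cA,\cD)$ after $h$} if every trace $\pi$ it induces satisfies one of two conditions: $\pi$ contains $\fin$, and $\cD$ accepts $h\pi$ cut after that position; or $\pi$ is $\fin$-free, and $\cA$ rejects $h\pi$. For \LTL\ synthesis, take $h$ empty, $\cA$ an automaton for $\neg\psi$, and $\cD$ a DFA that accepts nothing.

\begin{lemma}\label{lem:bounds}
(i) If some strategy wins $(\cA,\cD)$ after $h$, then so does one with $|\cD|\cdot2^{2^{O(m)}}$ states.
(ii) If such a strategy has $K$ states and $u$ is an $\fin$-free prefix of one of its traces, then every run of $\cA$ on $hu$ visits $F$ at most $|h|+K2^m$ times.
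Both statements remain true if only input sequences with a prescribed first letter are considered.
\end{lemma}

\begin{proof}
(i) Take the product of $\cD$ with a deterministic parity automaton for $\cA$, and start in the state reached on $h$. Allow $\fin$ only on moves after which $\cD$ accepts, and let it lead to a winning sink. A memoryless winning strategy in this game is the required transducer.

(ii) Otherwise, two positions after $h$ carry the same transducer state and the same accepting state of $\cA$. Repeating the inputs between them forever keeps the first input and yields an $\fin$-free trace $\pi$ such that $\cA$ accepts $h\pi$.
\end{proof}

\subsection{Illustrative Example}

A delivery robot must ride an elevator. It controls $\mathit{call}$, the environment controls $\mathit{open}$, and the doors have to open twice:
\[
\varphi=\Diamond(\mathit{open}\wedge\nxt\Diamond\mathit{open}),\qquad
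\alpha=\Box\Diamond\mathit{call}\to\Box\Diamond\mathit{open}.
\]
The robot wins by calling at every step and stopping at the second opening. Every finite trace extends both to a model and to a non-model of $\alpha$, so $\alpha$ is not equivalent to a conjunction of a safe and a co-safe formula. However, the strategy relies only on a co-safe consequence of $\alpha$, namely $\Diamond\neg\mathit{call}\vee\Diamond(\mathit{open}\wedge\nxt\Diamond\mathit{open})$.

One might hope to find a small consequence of this kind in general. The difficulty is that a strategy with doubly exponential memory can rely on doubly exponentially many openings, and a small formula cannot count that far on a single trace (Section~\ref{sec:lower}). We will let the agent do the counting and let the environment check it.

\section{From \LTL\ Specifications to Safe Specifications}\label{sec:cert}

Fix a symbolic NBA $\cA$ over $\cP$ with $m$ state bits, an input $x\in\cP$, a new output $z$, and an integer $k\ge0$. We build a safe formula $\Psi(\cA,x,k)$ that obliges the agent to write on $z$ a certificate that $\cA$ rejects the current trace. The formula checks only a few bits of the certificate, selected by later values of $x$. This is enough, because a strategy has to pass the check for every choice of those values.

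\subsection{Rank Tables}

Let $\kappa=k+m+2$ and $n=m+\kappa$. Let $\ell=2^e$ be the power of two with $32n\le\ell<64n$, and let $d=n+e$. Since $n\ge4$, we have $d<2^n$. We cut a trace into \emph{records} of $\ell$ positions, and group the records into \emph{blocks} of $2^n$ records, or $2^d$ positions. We write $u_j$ for block $j$ with $z$ deleted. Blocks, and records within a block, are numbered from $0$.

To keep track of visits to $F$, we extend states with a flag and put
\[
\tilde T\big((q,f),\cP,(q',f')\big)=T(q,\cP,q')\wedge\big(f'\to f\vee F(q)\big).
\]
We write $s\xrightarrow{u}s'$ if some $\tilde T$-path labeled $u$ leads from $s$ to $s'$. Thus $(q,0)\xrightarrow{u}(q',0)$ iff $\cA$ has a path on $u$ from $q$ to $q'$. Likewise, $(q,0)\xrightarrow{u}(q',1)$ iff it has such a path that visits $F$ before its last state.

During block $j$ the agent writes a \emph{table} $r_j$, which assigns to each state $q$ a number $r_j(q)$ with $2^\kappa$ binary digits. Digit $p$ is written $r_j(q)[p]$, and digit $0$ is the most significant. We call $q$ \emph{marked} in $r_j$ if $r_j(q)[0]=1$. The tables form a certificate if $0^m$ is marked in $r_0$ and, for all $j\ge0$ and all $q,q',f$,
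\begin{equation}\label{eq:cert}
q\text{ is marked in }r_j\ \text{ and }\ (q,0)\xrightarrow{u_j}(q',f)
\quad\Longrightarrow\quad r_{j+1}(q')\ge r_j(q)+f .
\end{equation}
Up to the use of blocks, this is the annotation familiar from bounded synthesis (Schewe and Finkbeiner 2007).

\subsection{The Safe Formula}

\paragraph{Records.}
In every record, $z$ spells a word $1^{\ell/2}\,0\,\beta\,0$, where the \emph{reply} $\beta$ has $\ell/2-2$ bits. With $\rec=\bigwedge_{i<\ell/2}\nxt^iz$, this is enforced by
\[
\Psi_{\mathrm{fmt}}=\rec\wedge\Box\big(\rec\to\nxt^{\ell/2}\neg z\wedge\nxt^{\ell-1}\neg z\wedge\nxt^{\ell}\rec\big).
\]
Under $\Psi_{\mathrm{fmt}}$, the formula $\rec$ holds exactly at the first position of each record. The values of $x$ on the first half of a record form its \emph{message}. Each message precedes the reply in its record, and each reply precedes the next message.

We divide messages and replies into the following fields, with widths in parentheses.
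\begin{itemize}
\item Message: $\fd q,\fd q'$ ($m$ each), $\fd f$ ($1$), $\fd p$ ($\kappa$), and $\fd{mid}$ ($m+1$).
\item Reply: $\fd{col}$ ($2$), $\fd{adr}$ ($n$), $\fd{bit}$ ($1$), $\fd s,\fd s'$ ($m+1$ each), $\fd t$ ($d$), $\fd w$ ($\kappa$), and $\fd v_0,\dots,\fd v_4$ ($1$ each).
\end{itemize}
These fit, since they take at most $3n+2$ and $5n+16$ bits respectively, while $\ell/2-2\ge16n-2$. At the start of a record, each bit of each field is a formula $\nxt^ix$ or $\nxt^iz$. A superscript $+$ denotes the same field in the next record, obtained by prefixing $\nxt^\ell$. Equations and inequalities between fields abbreviate Boolean formulae over their bits.

\paragraph{Tables.}
The pair $(\fd{col},\fd{adr})$ counts the records:
\[
\Psi_{\mathrm{clk}}=\big((\fd{col},\fd{adr})=0\big)\wedge
\Box\big(\rec\to(\fd{col},\fd{adr})^+=(\fd{col},\fd{adr})+1\bmod2^{n+2}\big).
\]
So record $i$ of block $j$ has $\fd{col}=j\bmod4$ and $\fd{adr}=i$. We define $r_j(q)[p]$ to be the $\fd{bit}$ of the record of block $j$ with $\fd{adr}=(q,p)$. The formula $\Psi_{\mathrm{init}}=\fd{bit}$ then says that $0^m$ is marked in $r_0$.

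\paragraph{Looking ahead.}
Condition~\eqref{eq:cert} for $j$ is checked during block $j+2$. For $c\in\mathbb Z_4$ and $i\in\{0,d\}$, let $\fd{at}_{c,i}=\rec\wedge(\fd{col}=c+2)\wedge(\fd{adr}=i)$. Define
\[
\fst\theta=\fd{at}_{c,0}\Rel(\neg\fd{at}_{c,0}\vee\theta),\qquad
\lst\theta=\fd{at}_{c,d}\Rel(\neg\fd{at}_{c,d}\vee\theta),
\]
and apply both operators to fields bit by bit. Suppose that $\Psi_{\mathrm{fmt}}\wedge\Psi_{\mathrm{clk}}$ holds and $j\equiv c\pmod4$. Throughout blocks $j$ and $j+1$, the formula $\fst\theta$ has the value of $\theta$ at the start of record $0$ of block $j+2$. Similarly, $\lst\theta$ has its value at the start of record $d$ of that block.

\paragraph{Comparing ranks.}
In record $0$ of block $j+2$, the message names an instance $(\fd q,\fd q',\fd f)$ of~\eqref{eq:cert} and a digit $\fd p$. The reply names a digit $\fd w$ and quotes five bits of the tables. Bit $\fd v_i$ is quoted from address $a_i$ of table $r_{j+\delta_i}$, where
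\[
(a_0,\dots,a_4)=\big((\fd q,0),(\fd q,\fd p),(\fd q,\fd w),(\fd q',\fd p),(\fd q',\fd w)\big),\qquad
(\delta_0,\dots,\delta_4)=(0,0,0,1,1).
\]
The quotations must be accurate:
\[
\Psi_{\mathrm{tab}}=\bigwedge_{c\in\mathbb Z_4}\bigwedge_{i\le4}
\Box\big(\rec\wedge(\fd{col}=c+\delta_i)\wedge(\fd{adr}=\fst{a_i})\to(\fd{bit}\leftrightarrow\fst{\fd v_i})\big).
\]
The agent has met the challenge if the following formula holds in record $0$:
\[
\fd{ok}=\neg\fd v_0\ \vee\ (\neg\fd f\wedge\fd v_1\le\fd v_3)\ \vee\
\big(\fd v_2<\fd v_4\wedge(\fd w\le\fd p\vee\fd v_1\le\fd v_3)\big).
\]

\paragraph{Refuting a path.}
If it has not, the agent must show that the path in~\eqref{eq:cert} does not exist. This is done by bisection. In each record the environment proposes a midpoint, and the agent selects the half that it disputes. Its selections accumulate in $\fd t$, which is computed modulo $2^d$:
\begin{align*}
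\Psi_{\mathrm{bis}}={}&\Box\big(\rec\wedge(\fd{adr}=0)\to\fd s=(\fd q,0)\wedge\fd s'=(\fd q',\fd f)\big)\ \wedge\\
&\Box\big(\rec\wedge(\fd{adr}^+\ne0)\to
(\fd s,\fd s',\fd t)^+=(\fd s,\fd{mid}^+,2\fd t)\ \vee\
(\fd s,\fd s',\fd t)^+=(\fd{mid}^+,\fd s',2\fd t+1)\big).
\end{align*}
In record $d$, the dispute concerns the single letter at position $\fd t$ of $u_j$, and it can be settled directly. Writing offsets $o$ with $e$ bits, we put
\[
\Psi_{\mathrm{step}}=\bigwedge_{c\in\mathbb Z_4}\Box\Big(\rec\wedge(\fd{col}=c)\to\bigwedge_{o<\ell}
\big((\fd{adr},o)=\lst{\fd t}\to\fst{\fd{ok}}\vee\nxt^o\neg\tilde T(\lst{\fd s},\cP,\lst{\fd s'})\big)\Big).
\]

To obtain $\Psi(\cA,x,k)$, conjoin the six formulae and push negations inward. In doing so, replace $\neg\fst\theta$ by $\fst{\neg\theta}$ and $\neg\lst\theta$ by $\lst{\neg\theta}$. This preserves the meaning of the conjunction, because $\Psi_{\mathrm{fmt}}\wedge\Psi_{\mathrm{clk}}$ makes each $\fd{at}_{c,i}$ hold infinitely often.

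\subsection{Correctness}

An \emph{$x$-variant} of an input sequence is a sequence that agrees with it on all inputs other than $x$. Every sequence is an $x$-variant of itself. A trace is \emph{$k$-bounded} if every run of $\cA$ on each of its prefixes visits $F$ at most $2^{2^k+m}$ times.

\begin{lemma}\label{lem:cert}
The formula $\Psi=\Psi(\cA,x,k)$ is safe, has depth two and size $O(|\cA|+k)$, and is computable in time polynomial in $|\cA|+k$. Moreover:
\begin{enumerate}
\item[(i)] If $\pi[\sigma,\bX']\models\Psi$ for every $x$-variant $\bX'$ of $\bX$, then $\cA$ rejects $\pi[\sigma,\bX]$ with $z$ deleted.
\item[(ii)] There is a function $\gamma:(2^{\cP})^+\to2^{\{z\}}$ with the following property. If $\pi$ is $k$-bounded, then adding $\gamma(\pi(0)\ldots\pi(i))$ to each letter $\pi(i)$ yields a model of $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
If the tables violate~\eqref{eq:cert}, the environment can name the violation two blocks later and win the bisection. If they satisfy it, ranks would grow without bound along an accepting run. For (ii), the agent tabulates the largest number of visits to $F$ with which each state can be reached.
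\end{proof}

\begin{theorem}\label{thm:safe}
Given an \LTL\ specification $\langle\cX,\cY,\psi\rangle$ with $\cX\ne\emptyset$ and an integer $k\geq 0$, one can compute in time polynomial in $|\psi|+k$ a safe formula $\psi_k$, of depth two and size $O(|\psi|+k)$, such that:
\begin{enumerate}
\item[(a)] every winning strategy for $\langle\cX,\cY\cup\{z\},\psi_k\rangle$ restricts to a winning strategy for $\langle\cX,\cY,\psi\rangle$;
\item[(b)] every winning strategy for $\langle\cX,\cY,\psi\rangle$ with $2^{2^k}$ states is such a restriction.
\end{enumerate}
There is an absolute constant $C$ such that, for $k=C|\psi|$, one specification is realizable iff the other is.
\end{theorem}

\begin{proof}
Let $\cA$ be a symbolic NBA for $\neg\psi$, choose $x\in\cX$, and let $\psi_k=\Psi(\cA,x,k)$. Part (a) is Lemma~\ref{lem:cert}(i). In (b), all traces of the strategy are $k$-bounded by Lemma~\ref{lem:bounds}(ii), so we can set $z$ according to $\gamma$. The last claim follows from Lemma~\ref{lem:bounds}(i).
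\end{proof}

\begin{remark}
Sharing of subformulae is needed only for the linear bound. Written as a tree, $\psi_k$ has length polynomial in $|\psi|+k$. Also, Lemma~\ref{lem:cert} applies to any symbolic NBA. If some inputs other than $x$ are hidden from the agent, we may let $\cA$ guess them. Theorem~\ref{thm:safe} then turns \LTL\ synthesis with incomplete information into safe synthesis with complete information, again with linear size.
\end{remark}

\section{Constrained \LTLf\ Synthesis with Arbitrary Assumptions}\label{sec:constrained}

\subsection{Reduction to Co-Safe Assumptions}

It is tempting to use $\neg\Psi(\cA,x,k)$ as the new assumption. This is unsound, since the agent could write a false certificate and output $\fin$ whenever the environment starts to expose it. We therefore send the messages on a new input $\aud$, and forbid the agent to stop once $\aud$ has been true.

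Given $\cS=\langle\cX,\cY,\alpha,\varphi\rangle$, let $\cA$ be a symbolic NBA for $\alpha$, with the conjunct $\neg\aud$ added to $T$. Define
\[
\alpha_k=\neg\Psi(\cA,\aud,k),\qquad
\hat\varphi=\varphi\wedge\Box\neg\aud,\qquad
\cS_k=\langle\cX\cup\{\aud\},\cY\cup\{z\},\alpha_k,\hat\varphi\rangle.
\]

\begin{theorem}\label{thm:main}
For every \LTL\ assumption $\alpha$, the assumption $\alpha_k$ is co-safe, has depth two and size $O(|\alpha|+k)$, and is computable in time polynomial in $|\alpha|+k$. For every objective $\varphi$:
\begin{enumerate}
\item[(a)] every winning strategy for $\cS_k$ restricts to a winning strategy for $\cS$;
\item[(b)] every winning strategy for $\cS$ with $2^{2^k}$ states is such a restriction.
\end{enumerate}
There is an absolute constant $C$ such that, for $k=C(|\alpha|+|\varphi|)$, $\cS$ is realizable iff $\cS_k$ is.
\end{theorem}

\begin{proof}
(a) Let $\hat\sigma$ win $\cS_k$, and let $\bX$ be an input sequence without $\aud$. If $\hat\sigma$ stops on $\bX$, the finite trace satisfies $\varphi$. Suppose that it does not stop, and let $\bX'\ne\bX$ be an $\aud$-variant of $\bX$. Before the first $\aud$ in $\bX'$, the strategy behaves as on $\bX$ and does not stop. From that position on it cannot stop, as $\hat\varphi$ would fail. Hence $\hat\sigma$ stops on no $\aud$-variant of $\bX$, and all the induced traces violate $\alpha_k$, that is, satisfy $\Psi(\cA,\aud,k)$. By Lemma~\ref{lem:cert}(i), $\cA$ rejects the trace induced by $\bX$. That trace has no $\aud$, so it violates $\alpha$.

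(b) Let $\sigma$ win $\cS$ and have $2^{2^k}$ states. Let $\hat\sigma$ copy $\sigma$, except that it suppresses $\fin$ from the first $\aud$ onward and sets $z$ according to $\gamma$. Its restriction is $\sigma$, and $\hat\varphi$ holds whenever it stops. Consider a trace on which it does not stop. Any prefix on which $\cA$ has a run is free of $\aud$, so it is an $\fin$-free prefix of a trace of $\sigma$. The trace is therefore $k$-bounded by Lemma~\ref{lem:bounds}(ii), and it violates $\alpha_k$ by Lemma~\ref{lem:cert}(ii).

The last claim is Lemma~\ref{lem:bounds}(i), with $\cD$ a DFA for $\varphi$.
\end{proof}

\subsection{Synthesis via DFAs}\label{sec:algo}

An arbitrary constrained specification can now be solved as follows.
\begin{enumerate}
\item Compute $\cS_k$ for $k=C(|\alpha|+|\varphi|)$.
\item Build DFAs for $\alpha_k$ and $\hat\varphi$, both read as \LTLf\ formulae.
\item Solve the following game on their product. The agent wins a play if it stops when the second DFA accepts, or if it never stops and the first DFA never accepts.
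\item Return the restriction of a winning strategy, or report that none exists.
\end{enumerate}
Steps 2 and 3 are the co-safe case of the algorithm of CBM. The game needs one reachability computation, for the set $W$ of states from which the agent can force a successful stop. It then needs one safety computation, to stay within $W$ and the states where the first DFA does not accept. The total time is $2^{2^{O(|\alpha|+|\varphi|)}}$.

\subsection{Reduction to Finite LTL Synthesis}

CBM point out an obstacle to removing the assumption altogether. Winning strategies for plain \LTLf\ specifications stop within a bounded time, whereas constrained specifications may have no such winning strategy. Thus no reduction can recover strategies by restriction alone. One more operation suffices. To \emph{rewind} a strategy with respect to a DFA means to return it to an earlier point of its execution at which the DFA was in its current state.

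\begin{theorem}\label{thm:plain}
From any constrained specification $\cS$ one can compute in polynomial time a plain \LTLf\ specification $\cS^*$, of size $O(|\alpha|+|\varphi|)$ and with five additional variables, that is realizable iff $\cS$ is. Every winning strategy for $\cS^*$ yields one for $\cS$ by supplying the additional inputs from a fixed strategy, rewinding, and deleting the additional outputs.
\end{theorem}

\begin{proof}[Proof sketch]
Applying Theorem~\ref{thm:safe} with the players exchanged gives a co-safe \emph{timer} $\tau$. The agent can force $\tau$, but the environment can delay it for doubly exponentially many steps. The new objective is $\hat\varphi\vee(\tau\wedge\neg\alpha_k)$. An agent that keeps $\alpha_k$ false until the timer expires has gone around a cycle of the product DFA. By rewinding, it can keep $\alpha_k$ false for as long as needed.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

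We next show that Theorem~\ref{thm:safe} is tight, already for the formula $\Diamond y$.

\begin{theorem}\label{thm:lower}
Let $\psi=\Diamond y$ and $\cY=\{y\}$. Let $\Psi$ be a safe formula with any set $\mathcal Z$ of additional outputs, and suppose that (a) and (b) of Theorem~\ref{thm:safe} hold with $\Psi$ in place of $\psi_k$. Then $|\Psi|=\Omega(k)$. Furthermore, $|\Psi|=2^{\Omega(k)}$ in each of the following cases:
\begin{enumerate}
\item $\Psi$ has depth at most one;
\item $\mathcal Z=\emptyset$;
\item every model of $\Psi$ satisfies $\psi$.
\end{enumerate}
\end{theorem}

The first bound shows that no single safe formula preserves all winning strategies, and that the size cannot be sublinear in $k$. Cases 1 and 2 show that depth two and one additional output are the least possible. Case 3 shows that a small formula can be sound for strategies but not for individual traces. It also shows that the hypothesis $\cX\ne\emptyset$ is needed, since without inputs the two notions of soundness coincide.

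In Theorem~\ref{thm:main}, the new assumption cannot be made safe, and the objective cannot be left alone.

\begin{proposition}\label{prop:lower}
Let $\varphi=\top$, and let $\cS'$ be a constrained specification with any additional inputs and outputs. Suppose that (a) and (b) of Theorem~\ref{thm:main} hold with $\cS'$ in place of $\cS_k$.
\begin{enumerate}
\item If $\alpha=\Diamond x$, then the assumption of $\cS'$ is not safe.
\item If $\alpha=\Box\Diamond x$, and $\cS'$ has objective $\top$ and a co-safe assumption, then that assumption has size $\Omega(2^k)$.
\end{enumerate}
\end{proposition}

\section{Synthesis of High-Quality Strategies}\label{sec:quality}

We now let $\varphi$ be an \LTLfF\ formula (Almagor, Boker, and Kupferman 2016), which gives each finite trace a value in $[0,1]$. We need only two facts, both recalled by CBM. The set $V$ of possible values has size at most exponential in the length of $\varphi$. For each $b$, a DFA for the traces of value at least $b$ can be built in double-exponential time.

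\begin{definition}
Let $h$ be an $\fin$-free, possibly empty, prefix of a trace of $\sigma$, and let $X\subseteq\cX$. The \emph{best guaranteed value} $\fd{bgv}_{h,X}(\sigma)$ is the least value of a terminated trace of $\sigma$ that extends $h$ with next input $X$. It is $1$ if there is no such trace. An $\alpha$-strategy $\sigma$ is \emph{strongly bgv-optimal} if $\fd{bgv}_{h,X}(\sigma)\ge\fd{bgv}_{h,X}(\sigma')$ for all such $h$ and $X$, and all $\alpha$-strategies $\sigma'$ that also produce $h$.
\end{definition}

\begin{remark}
CBM define the empty minimum to be $0$, but their games treat it as $1$, and we follow the games. With $0$, optimal strategies may fail to exist. Take $\alpha=\nxt x$, and give a trace value $1$ if $x$ holds at position $1$ and value $1/2$ otherwise. The agent can guarantee $1$ at the outset, but only by never stopping when $x$ fails at position $1$. After that history it would score $0$, whereas stopping scores $1/2$.
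\end{remark}

CBM compute strongly bgv-optimal strategies for conjunctions of safe and co-safe assumptions. Their result does not transfer directly through Theorem~\ref{thm:main}. An optimal strategy for $\cS_k$ may use up its ranks early, and then miss a later chance to improve. We avoid this by switching to a fresh certificate each time a higher value becomes attainable.

\begin{theorem}\label{thm:quality}
For every \LTL\ assumption $\alpha$ and every \LTLfF\ objective $\varphi$, a strongly bgv-optimal strategy exists. It can be constructed in double-exponential time, by solving only games of the kind used in Section~\ref{sec:algo}.
\end{theorem}

\section{Discussion and Concluding Remarks}\label{sec:discussion}

Since the work of CBM, much effort has gone into keeping the simplicity of \LTLf\ synthesis under more expressive assumptions. Zhu et al.\ (2020) treat fairness and stability, De Giacomo et al.\ (2023) treat GR(1), and Aminof et al.\ (2023) treat combinations of safety and reachability. De Giacomo et al.\ (2020) allow all of \LTL, with a second stage that uses infinite-word automata. The logic \LTLf+ of Aminof et al.\ (2025) is as expressive as \LTL\ and is built on DFAs, and Weinhuber et al.\ (2026) translate \LTL\ into it. Their translation is worst-case exponential and keeps a general acceptance condition, but unlike ours it preserves the language. On the quantitative side, Cao et al.\ (2026) optimize the value after every history for multiple \LTLf\ objectives, without assumptions.

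Two earlier kinds of reduction are close to ours. First, Safraless and bounded synthesis reduce \LTL\ to B\"uchi or safety \emph{games} (Kupferman and Vardi 2005; Schewe and Finkbeiner 2007; Filiot, Jin, and Raskin 2011). Our rank tables come from that work. There the tables are the states of a doubly exponential game, whereas here they are described by a \emph{formula} of linear size. Second, realizability is 2EXP-complete already for safe formulae (Artale et al.\ 2023), and such formulae can be synthesized with DFAs (Zhu et al.\ 2017). Polynomial reductions between the decision problems therefore exist. They go through machine simulations, however, and do not relate the strategies of the two specifications. To our knowledge, Theorems~\ref{thm:safe} and~\ref{thm:main} are the first polynomial translations into the safe and co-safe fragments under which strategies carry over directly. Similarly, the time bound in Theorem~\ref{thm:quality} could also be obtained with parity automata. The point of that theorem is that the games of CBM suffice.

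The other ingredients are also classical. Address counters checked by the opponent come from lower bound proofs for temporal logics (Vardi and Stockmeyer 1985). The bisection is the game form of Savitch's argument (Savitch 1970; Chandra, Kozen, and Stockmeyer 1981). Rewinding is the cycle removal of Ehrenfeucht and Mycielski (1979). Our contribution is to run these checks in real time alongside an arbitrary strategy, using one output bit and, in Theorem~\ref{thm:safe}, no new input.

We have shown that co-safe assumptions are as general as arbitrary ones for the purposes of synthesis, at a linear cost in size. The constants in the construction are large, and we make no claim about its practical performance. Whether a leaner certificate can compete with current tools is a question for future work. We also leave open whether the input $\aud$ in Theorem~\ref{thm:main} can be avoided by changing the objective in some other way.

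\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Almagor, S.; Boker, U.; and Kupferman, O. 2016. Formally reasoning about quality. \emph{J.\ ACM} 63(3).

Aminof, B.; De Giacomo, G.; Di Stasio, A.; Francon, H.; Rubin, S.; and Zhu, S. 2023. LTLf synthesis under environment specifications for reachability and safety properties. arXiv:2308.15184.

Aminof, B.; De Giacomo, G.; Rubin, S.; and Vardi, M. Y. 2025. LTLf+ and PPLTL+: Extending LTLf and PPLTL to infinite traces. In \emph{IJCAI}.

Artale, A.; Geatti, L.; Gigante, N.; Mazzullo, A.; and Montanari, A. 2023. Complexity of safety and cosafety fragments of linear temporal logic. In \emph{AAAI}. arXiv:2211.14913.

Camacho, A.; Bienvenu, M.; and McIlraith, S. A. 2018. Finite LTL synthesis with environment assumptions and quality measures. In \emph{KR}. arXiv:1808.10831.

Cao, Y.; Schewe, S.; Tang, Q.; and Zhu, S. 2026. Optimal LTLf synthesis. arXiv:2605.11544.

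Chandra, A. K.; Kozen, D. C.; and Stockmeyer, L. J. 1981. Alternation. \emph{J.\ ACM} 28(1).

Church, A. 1957. Applications of recursive arithmetic to the problem of circuit synthesis. In \emph{Summaries of the Summer Institute of Symbolic Logic}, Cornell University.

Cimatti, A.; Geatti, L.; Gigante, N.; Montanari, A.; and Tonetta, S. 2023. A first-order logic characterization of safety and co-safety languages. \emph{Log.\ Methods Comput.\ Sci.} arXiv:2209.02307.

Clarke, E. M.; Grumberg, O.; and Hamaguchi, K. 1997. Another look at LTL model checking. \emph{Formal Methods Syst.\ Des.} 10(1).

De Giacomo, G., and Vardi, M. Y. 2015. Synthesis for LTL and LDL on finite traces. In \emph{IJCAI}.

De Giacomo, G.; Di Stasio, A.; Vardi, M. Y.; and Zhu, S. 2020. Two-stage technique for LTLf synthesis under LTL assumptions. In \emph{KR}.

De Giacomo, G.; Di Stasio, A.; Tabajara, L. M.; Vardi, M. Y.; and Zhu, S. 2023. Finite-trace and generalized-reactivity specifications in temporal synthesis. \emph{Formal Methods Syst.\ Des.}

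Ehrenfeucht, A., and Mycielski, J. 1979. Positional strategies for mean payoff games. \emph{Int.\ J.\ Game Theory} 8.

Emerson, E. A., and Jutla, C. S. 1991. Tree automata, mu-calculus and determinacy. In \emph{FOCS}.

Filiot, E.; Jin, N.; and Raskin, J.-F. 2011. Antichains and compositional algorithms for LTL synthesis. \emph{Formal Methods Syst.\ Des.} 39(3).

Kupferman, O., and Vardi, M. Y. 2001. Model checking of safety properties. \emph{Formal Methods Syst.\ Des.} 19(3).

Kupferman, O., and Vardi, M. Y. 2005. Safraless decision procedures. In \emph{FOCS}.

Piterman, N. 2007. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{Log.\ Methods Comput.\ Sci.} 3(3).

Pnueli, A., and Rosner, R. 1989. On the synthesis of a reactive module. In \emph{POPL}.

Savitch, W. J. 1970. Relationships between nondeterministic and deterministic tape complexities. \emph{J.\ Comput.\ Syst.\ Sci.} 4(2).

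Schewe, S., and Finkbeiner, B. 2007. Bounded synthesis. In \emph{ATVA}.

Vardi, M. Y., and Stockmeyer, L. J. 1985. Improved upper and lower bounds for modal logics of programs. In \emph{STOC}.

Weinhuber, C.; Prokop, M.; De Giacomo, G.; and Vardi, M. Y. 2026. Infinite trace objectives with finite trace techniques: Translating LTL to LTLf+. arXiv:2608.02454.

Zhu, S.; Tabajara, L. M.; Li, J.; Pu, G.; and Vardi, M. Y. 2017. A symbolic approach to Safety LTL synthesis. arXiv:1709.07495.

Zhu, S.; De Giacomo, G.; Pu, G.; and Vardi, M. Y. 2020. LTLf synthesis with fairness and stability assumptions. In \emph{AAAI}.

\endgroup

\section*{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:tableau}]
Write $\chi$ using $\neg,\wedge,\nxt,\Un$. A state has a bit $\mathit{st}$, a bit $b_\theta$ for each subformula $\theta$, and a bit $g_\theta$ for each until-subformula. Let $F=\mathit{st}\wedge\bigwedge_\theta g_\theta$. The formula $T$ is the conjunction of:
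\begin{itemize}
\item $\mathit{st}'$ and $\neg\mathit{st}\to b'_\chi$;
\item $b'_p\leftrightarrow p$ for each variable $p$, and the clauses that make $b'$ respect the Boolean connectives and constants;
\item $\mathit{st}\to(b_{\nxt\theta}\leftrightarrow b'_\theta)$ for each subformula $\nxt\theta$;
\item $\mathit{st}\to(b_\theta\leftrightarrow b_{\theta_2}\vee(b_{\theta_1}\wedge b'_\theta))$ and $g'_\theta\leftrightarrow b'_{\theta_2}\vee\neg b'_\theta\vee(g_\theta\wedge\neg F)$, for each subformula $\theta=\theta_1\Un\theta_2$.
\end{itemize}
A run is accepting iff $b_{\theta_2}\vee\neg b_\theta$ holds infinitely often for every $\theta=\theta_1\Un\theta_2$. By induction on subformulae, this happens iff, for every $i$, the bits $b_\theta$ after reading position $i$ are the truth values at $i$. So a trace has an accepting run iff it satisfies $\chi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
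\emph{Shape and size.} The only temporal operators are $\nxt$ and $\Rel$. The look-ahead operators are applied to formulae of depth zero and occur under a single $\Box$, so the depth is two.

All field bits lie on a constant number of chains of $\nxt$ of length $O(\ell)$. There are constantly many equations, comparisons, and increments outside $\Psi_{\mathrm{step}}$, and each has size $O(n)$ when carries are shared. In $\Psi_{\mathrm{step}}$, for each $c$, the formulae $\nxt^o\neg\tilde T$ form one chain of size $O(\ell+|\cA|)$. The test on $\fd{adr}$ is common to all $o$, and the $\ell$ tests on $o$ have total size $O(\ell)$ when their prefixes are shared. Pushing negations inward costs a constant factor. As $\ell=O(n)=O(m+k)$, the size is $O(|\cA|+k)$, and the construction clearly takes polynomial time.

\medskip\noindent\textbf{Claim.} Fix $j,q,q',f$, and let $\fd v_0,\dots,\fd v_4$ be quoted accurately. Then for every $\fd p$ there is a $\fd w$ that makes $\fd{ok}$ true iff $q$ is unmarked in $r_j$ or $r_{j+1}(q')\ge r_j(q)+f$.

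\smallskip\noindent\emph{Proof of claim.} If $q$ is unmarked, then $\neg\fd v_0$ holds. Otherwise let $A=r_j(q)$ and $B=r_{j+1}(q')$, so that
\[
(\fd v_1,\fd v_2,\fd v_3,\fd v_4)=(A[\fd p],A[\fd w],B[\fd p],B[\fd w]).
\]
If $B>A$, let $\fd w$ be the first digit where they differ. Then $\fd v_2<\fd v_4$, and either $\fd w\le\fd p$ or $\fd v_1=\fd v_3$, so $\fd{ok}$ holds. If $B=A$, then $\fd{ok}$ is equivalent to $\neg\fd f$. If $B<A$, let $\fd p$ be the first digit where they differ. Then $\fd v_1>\fd v_3$, and no $\fd w\le\fd p$ has $\fd v_2<\fd v_4$, so $\fd{ok}$ fails for every $\fd w$. This proves the claim.

\medskip\noindent\emph{The disputed factor.} For $0\le i\le d$, let $t$ be the value of $\fd t$ in record $i$ of block $j+2$. Let $u^{(i)}$ be the factor of $u_j$ of length $2^{d-i}$ that starts at position $(t\bmod2^i)\,2^{d-i}$. Then $u^{(0)}=u_j$, and $u^{(d)}$ is the letter at position $\fd t$. The first alternative in $\Psi_{\mathrm{bis}}$ makes $u^{(i+1)}$ the first half of $u^{(i)}$, and the second alternative makes it the second half. Since $d<2^n$, records $0,\dots,d$ all lie within the block.

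\medskip\noindent\emph{Part (i).} The trace $\pi=\pi[\sigma,\bX]$ satisfies $\Psi$, so it defines tables $r_j$, and $0^m$ is marked in $r_0$. We first prove~\eqref{eq:cert}. Suppose that it fails for $j,q,q',f$. By the claim, there is a digit $p$ for which no $\fd w$ makes $\fd{ok}$ true.

We construct an $x$-variant $\bX'$ that agrees with $\bX$ up to the end of block $j+1$. The traces induced by $\bX$ and $\bX'$ then have the same $u_j$, $r_j$, and $r_{j+1}$. In record $0$ of block $j+2$, let the message be $(q,q',f,p)$. In record $i+1$, for $i<d$, read $\fd s$, $\fd s'$, and $\fd t$ from the reply in record $i$. If there is a path $\fd s\xrightarrow{u^{(i)}}\fd s'$, let $\fd{mid}$ be the state halfway along one such path. All remaining values of $x$ are arbitrary.

By hypothesis, $\pi[\sigma,\bX']\models\Psi$. By $\Psi_{\mathrm{tab}}$ the quotations are accurate, so $\fd{ok}$ is false in record $0$. By $\Psi_{\mathrm{bis}}$ and induction on $i$, we have $\fd s\xrightarrow{u^{(i)}}\fd s'$ in every record $i\le d$. For $i=d$, this says that $\tilde T$ holds for $\fd s$, the letter at position $\fd t$ of $u_j$, and $\fd s'$. This contradicts $\Psi_{\mathrm{step}}$ at the record of block $j$ that contains that position. Hence~\eqref{eq:cert} holds.

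Now suppose that $\cA$ has an accepting run on $\pi$, and let $q_j$ be its state at the start of block $j$. A state is marked iff its rank is at least $2^{2^\kappa-1}$. By~\eqref{eq:cert} and induction, every $q_j$ is marked in $r_j$, and $r_j(q_j)$ never decreases. It increases for every block in which the run reads a letter from a state of $F$. There are infinitely many such blocks, but ranks are below $2^{2^\kappa}$, a contradiction.

\medskip\noindent\emph{Part (ii).} Let $M=2^{2^\kappa-1}$. By the choice of $\kappa$, we have $M>2^{2^k+m}$. We describe how $\gamma$ fills in the replies. It always respects $\Psi_{\mathrm{fmt}}$ and $\Psi_{\mathrm{clk}}$, and every choice that is left open below is arbitrary.

If no run on $u_0\ldots u_{j-1}$ ends in $q$, put $r_j(q)=0$. Otherwise put $r_j(q)=M+\nu$, where $\nu$ is the largest number of visits to $F$ on such a run, not counting its last state. On a $k$-bounded trace $\nu<M$, so the rank fits in $2^\kappa$ digits. The table $r_j$ is known when block $j$ begins. The state $0^m$ is marked in $r_0$, and~\eqref{eq:cert} holds because an optimal run to $q$ can be extended by a path to $q'$. For use in blocks $0$ and $1$, let $r_{-2}$ and $r_{-1}$ be zero.

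In record $0$ of block $j+2$, for $j\ge-2$, the agent reads the message. It chooses $\fd w$ to make $\fd{ok}$ true if possible, quotes the five bits accurately, and initializes $\fd s$ and $\fd s'$ as $\Psi_{\mathrm{bis}}$ requires. This ensures $\Psi_{\mathrm{tab}}$. If $\fd{ok}$ is true, the agent takes the first alternative of $\Psi_{\mathrm{bis}}$ throughout the block.

If $\fd{ok}$ is false, then $j\ge0$, and the claim together with~\eqref{eq:cert} shows that there is no path $\fd s\xrightarrow{u^{(0)}}\fd s'$. Suppose that there is no path $\fd s\xrightarrow{u^{(i)}}\fd s'$ in record $i<d$. Whatever $\fd{mid}$ is sent next, one of the two halves has no path, and the agent selects that half. In record $d$, the formula $\tilde T$ is therefore false at the disputed letter. After record $d$, the agent takes the first alternative.

In both cases $\Psi_{\mathrm{bis}}$ and $\Psi_{\mathrm{step}}$ hold. Each reply depends only on positions that precede it, so this defines $\gamma$.
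\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Take $k=C(|\alpha|+|\varphi|)$. By Theorem~\ref{thm:main}, it suffices to treat $\cS_k$. Let $\mathcal B$ be the product of DFAs for $\alpha_k$ and $\hat\varphi$. From the sizes of these formulae we can compute $k'=O(|\alpha|+|\varphi|)$ such that $\mathcal B$ has at most $H=2^{2^{k'}}-1$ states.

\emph{The timer.} Apply Theorem~\ref{thm:safe}, with parameter $k'$, to $\langle\{x_0\},\{y_0\},\Diamond y_0\rangle$. This gives a safe formula $\Theta$ over new variables $x_0,y_0,z_0$. Let $\tau$ be the co-safe formula $\Diamond y_0\vee\neg\Theta$, with $\nxt$ placed in front of every literal over $y_0$ or $z_0$. We make $x_0$ an output, and $y_0,z_0$ inputs. Because of the shift, the environment's values at position $i+1$ answer the agent's value at position $i$. Its strategies are thus strategies in the sense of Theorem~\ref{thm:safe}, apart from an irrelevant first move. The timer has two properties.
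\begin{enumerate}
\item[(T1)] The agent can force $\tau$. This is a reachability game on a DFA, so otherwise the environment could force $\neg\tau$. It would then win $\Theta$ without ever outputting $y_0$, contrary to Theorem~\ref{thm:safe}(a).
\item[(T2)] The environment can ensure that no prefix of length at most $H$ satisfies $\tau$. The strategy that first outputs $y_0$ at position $H$ has $H+1$ states, so by Theorem~\ref{thm:safe}(b) it extends to a strategy that wins $\Theta$. Under this strategy, the second disjunct of $\tau$ holds on no prefix, and the first holds on no prefix of length at most $H$.
\end{enumerate}
Let $\cS^*$ have the variables of $\cS_k$ together with $x_0,y_0,z_0$. Its objective is the \LTLf\ formula $\hat\varphi\vee(\tau\wedge\neg\alpha_k)$, which has size $O(|\alpha|+|\varphi|)$.

$(\Rightarrow)$ Let $\hat\sigma$ win $\cS_k$. The agent follows $\hat\sigma$ together with the strategy of (T1). It stops as soon as $\hat\sigma$ does or the current prefix satisfies $\tau\wedge\neg\alpha_k$. If $\hat\sigma$ never stops, then no prefix satisfies $\alpha_k$, while some prefix satisfies $\tau$. So the agent always stops, and the objective holds when it does.

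$(\Leftarrow)$ Let $\sigma^*$ win $\cS^*$. Supply $y_0,z_0$ by the strategy of (T2), and delete $x_0$. This gives a strategy $\sigma^\circ$ over the variables of $\cS_k$ that always stops. Each of its terminated traces either satisfies $\hat\varphi$, or is longer than $H$ and falsifies $\alpha_k$.

We define a strategy for $\cS_k$ that maintains a \emph{virtual history} $g$, initially empty. It answers each input as $\sigma^\circ$ does after $g$. If the answer does not contain $\fin$, it appends the new letter to $g$. If $g$ now falsifies $\alpha_k$, and a proper prefix of $g$ leads to the same state of $\mathcal B$, it replaces $g$ by that prefix. Thus $g$ is always an $\fin$-free history of $\sigma^\circ$, and it leads to the same state of $\mathcal B$ as the real history.

As long as the real history does not satisfy $\alpha_k$, the prefixes of $g$ lead to distinct states, so $|g|<H$. If the strategy stops in this phase, the virtual trace has length at most $H$ and so satisfies $\hat\varphi$. Then the real trace does too. Once the real history satisfies $\alpha_k$, so do $g$ and all its extensions. No further rewinding occurs, so $\sigma^\circ$ eventually stops, necessarily with $\hat\varphi$ true.

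Hence every play either stops with $\hat\varphi$ true, or never stops and violates $\alpha_k$. The strategy wins $\cS_k$, and its restriction wins $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K=2^{2^k}$. The strategy that ignores its inputs and first outputs $y$ at position $K-1$ has $K$ states. By (b), it is the restriction of a strategy $\sigma$ that wins $\Psi$. Let $\pi$ be the trace of $\sigma$ on the all-false input sequence, and let $\pi_i$ be its prefix of length $i$. The prefixes $\pi_0,\dots,\pi_{K-1}$ contain no $y$.

Call a DFA a \emph{monitor} if an infinite trace violates $\Psi$ exactly when the DFA accepts one of its prefixes. We show that every monitor has at least $K$ states. Otherwise $\pi_i$ and $\pi_j$ lead to the same state for some $i<j<K$. Consider the strategy that simulates $\sigma$, but returns the simulation to $\pi_i$ whenever it reaches $\pi_j$. The monitor accepts no prefix of any of its traces, so it wins $\Psi$. On the all-false input it never outputs $y$, contrary to (a).

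The DFA for the co-safe formula $\neg\Psi$ is a monitor with $2^{2^{O(|\Psi|)}}$ states. Hence $|\Psi|=\Omega(k)$.

\emph{Case 1.} Let $N=|\Psi|$. Distributing $\nxt$ over $\wedge$ and $\vee$ makes $\Psi$ a positive Boolean combination of $O(N^2)$ formulae $\nxt^i\theta$ with $i\le N$. Here $\theta$ is a constant, a literal, or a release formula whose arguments depend only on the current letter and the next $N$ letters. A DFA can store the last $N+1$ letters, restricted to the variables of $\Psi$, and the time up to $2N+1$. With a delay of $N$ steps, it can then track whether each $\nxt^i\theta$ is already true, already false, or still open. Let it accept when the combination is false with all open formulae read as true. Since every false $\nxt^i\theta$ is eventually detected, this is a monitor. It has $2^{O(N^2)}$ states, so $N=\Omega(2^{k/2})$.

\emph{Case 2.} By (a), the strategy that never outputs $y$ does not win $\Psi$. So the NFA for $\neg\Psi$, which has $2^{O(|\Psi|)}$ states, accepts a word without $y$. It then accepts such a word whose length is at most its number of states. Since $\mathcal Z=\emptyset$, every word without $y$ of length less than $K$ is a prefix of a trace of $\sigma$, and so is not accepted. Hence $2^{O(|\Psi|)}\ge K$.

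\emph{Case 3.} Take an NBA for $\Psi$ with $2^{O(|\Psi|)}$ states, all accepting, and a run of it on $\pi$. If it has fewer than $K$ states, the run repeats a state within $\pi_{K-1}$. Repeating that loop forever gives a model of $\Psi$ without $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\alpha'$ be the assumption of $\cS'$.

1. The strategy that stops at the first $x$ has two states, so it is the restriction of a strategy $\sigma'$ that wins $\cS'$. On the all-false input $\sigma'$ does not stop, so its trace violates $\alpha'$. If $\alpha'$ is safe, all extensions of some prefix $u$ of this trace violate $\alpha'$. Modify $\sigma'$ so that it never stops after $u$. It still wins $\cS'$, but its restriction does not stop when the first $x$ comes after $u$. This contradicts (a).

2. Let $K=2^{2^k}$. The strategy that stops at the $(K-1)$-th $x$ has $K$ states, so it is the restriction of a strategy that wins $\cS'$. That strategy does not stop on the input $\{x\}^{K-2}\emptyset^\omega$, so the induced trace satisfies the safe formula $\neg\alpha'$.

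Take an NBA for $\neg\alpha'$ with $2^{O(|\alpha'|)}$ states, all accepting. If it has at most $K-2$ states, a run on this trace repeats a state within the first $K-2$ letters. This gives a model $\pi$ of $\neg\alpha'$ with input $\{x\}^\omega$. The strategy that follows $\pi$, and stops at the first input that deviates from it, wins $\cS'$. Its restriction never stops on $\{x\}^\omega$, contrary to (a). Hence $2^{O(|\alpha'|)}\ge K-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quality}]
Let $\cA$ be the automaton of Section~\ref{sec:constrained}, and let $V_1=V\cup\{1\}$. For $b\in V_1$, let $\cD_b$ be a DFA for the traces of value at least $b$. Let $h$ be an $\fin$-free finite trace over $\cX\cup\cY$, and let $X\subseteq\cX$. A \emph{$b$-continuation} of $(h,X)$ is a strategy over $\cX$ and $\cY$ that wins $(\cA,\cD_b)$ after $h$, on the input sequences that begin with $X$.

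Let $\fd{val}(h,X)$ be the largest $b\in V_1$ for which a $b$-continuation exists. There is such a $b$, since the agent may stop at once. Every $\alpha$-strategy $\sigma'$ that produces $h$ satisfies $\fd{bgv}_{h,X}(\sigma')\le\fd{val}(h,X)$. It therefore suffices to construct an $\alpha$-strategy that attains this bound after each of its histories.

\emph{Types.} The \emph{type} of $h$ consists of the set of states that $\cA$ can reach on $h$, together with the state of each $\cD_b$. It can be updated letter by letter, and it determines the $b$-continuations of $(h,X)$. The number $N$ of types is at most double exponential. Breadth-first search finds, for every reachable type, a representative $h$ with $|h|<N$.

By Lemma~\ref{lem:bounds}(i), there is a double-exponential $K$ such that a $b$-continuation, if one exists, can be chosen with $K$ states. Take the least $k$ with $2^{2^k}\ge N+K$. It is polynomial in the length of the specification.

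\emph{Computing continuations.} For each representative $h$, each $X$, and each $b$, consider the game of Section~\ref{sec:algo} for $\alpha_k$. Let the objective be that $\aud$ has not occurred and $\cD_b$ accepts. Modify the game as follows. In the first $|h|$ rounds, the variables of $\cX\cup\cY$ are set according to $h$, and $\fin$ is unavailable. In the next round, the variables of $\cX$ are set to $X$. The variables $\aud$ and $z$ remain free throughout. This multiplies the size of the game by at most $|h|+2$.

Suppose that the agent has a winning strategy in this game. Every $\aud$-variant of a permitted input sequence is permitted, so the proof of Theorem~\ref{thm:main}(a) applies. It shows that the restriction of the strategy, from round $|h|$ on, is a $b$-continuation.

Conversely, suppose that a $b$-continuation with $K$ states exists. Play it after $h$, suppress $\fin$ from the first $\aud$ onward, and set $z$ according to $\gamma$ from round $0$. Whenever this strategy stops, the objective holds. On a trace where it does not stop, every run of $\cA$ on a prefix visits $F$ at most $|h|+K2^m\le2^{2^k+m}$ times, by Lemma~\ref{lem:bounds}(ii). By Lemma~\ref{lem:cert}(ii), such a trace violates $\alpha_k$. So the strategy wins the game.

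There are double-exponentially many of these games, each of double-exponential size. Solving them gives $\fd{val}(h,X)$, and a transducer for a $\fd{val}(h,X)$-continuation, for every type and every $X$.

\emph{The optimal strategy.} The strategy $\sigma$ stores the type of the real history $h$, a level $\lambda$ that is initially $-1$, and the state of a current continuation. On input $X$, it checks whether $\fd{val}(h,X)>\lambda$. If so, it sets $\lambda=\fd{val}(h,X)$ and starts the stored continuation for this type and $X$. In either case it outputs what the current continuation prescribes. After $\fin$ it outputs nothing. This is a transducer of double-exponential size.

On any trace, the level rises at most $|V_1|$ times. Let $\lambda^*$ be its final value. From the last rise onward, $\sigma$ follows a $\lambda^*$-continuation. So the trace either terminates with value at least $\lambda^*$, or never terminates and violates $\alpha$. Hence $\sigma$ is an $\alpha$-strategy. Moreover, $\lambda^*\ge\fd{val}(h,X)$ for every $\fin$-free prefix $h$ of the trace, with $X$ the next input. Therefore $\fd{bgv}_{h,X}(\sigma)\ge\fd{val}(h,X)$ for all $h$ and $X$, as required.
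\end{proof}

\end{document}
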